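\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Convergence of Stochastic Gradient Search to Local Minima\\
in the Case of Degenerate Saddle Points and General Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bfseries Abstract.}
We prove that bounded iterates of stochastic gradient search with slowly decreasing step sizes almost surely converge to a connected set of local minima. This holds for every analytic objective function and, more generally, for every locally Lipschitz subanalytic one. No strict saddle property, genericity or Clarke regularity is assumed. The noise must excite all directions near stationary points, but it may be state dependent, anisotropic and non-Gaussian. The main estimate is that local minima are reached in a number of iterations polynomial in the inverse step size. Consequently, the step sizes $\alpha_n=n^{-a}$ succeed for all small $a>0$, and a single sequence such as $\exp(-\sqrt{\log n})$ succeeds for all problems at once. The objective values converge at the rate $O(\alpha_n\log n)$. An example shows that the exponent $a$ cannot be chosen independently of the noise.

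\medskip
{\bfseries Keywords.}
Stochastic gradient search, local minima, degenerate saddle points, escape time, convergence rate, o-minimal geometry, supervised learning.

\medskip
{\bfseries AMS Subject Classification.}
Primary 62L20; Secondary 90C26, 49J52, 03C64.
\end{quote}

\section{Introduction}

Stochastic gradient search minimizes a function whose gradient is observed with noise. For non-convex functions its asymptotic theory has two parts. The first shows that the iterates approach stationary points. Tadi\'c \cite{tadic} proved convergence to a single stationary point for analytic functions with non-isolated extrema; see \cite{dk,ddkl,ls} for weaker step-size conditions and for nonsmooth functions. The second part should show that the limit is a minimum. Here the general results require every other stationary point to be linearly unstable. That requirement fails in the over-parameterized models which motivate \cite{tadic}. Already $(1-\theta_1\theta_2\theta_3)^2$ has a saddle point with zero Hessian.

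This paper removes the requirement. We show that stochastic gradient search with sufficiently slow polynomial step sizes converges to local minima of any analytic function, however degenerate its saddle points are. The result covers nonsmooth functions, including the training loss of ReLU networks, and general martingale-difference noise. With such noise there is no reversibility and no known invariant measure. The proof rests instead on a geometric result: tame functions admit $C^{1,1}$ coordinates which the gradient flow almost conserves.

Section \ref{s:main} states the main results. Section \ref{s:nn} applies them to supervised learning, and Section \ref{s:trap} shows that slow step sizes are needed. The proof is outlined in Section \ref{s:outline}. Its geometric part is Section \ref{s:geo} and its probabilistic part is Section \ref{s:proof}. Section \ref{s:trapproof} proves the result of Section \ref{s:trap}.

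\section{Main Results}\label{s:main}

We study the recursion
\begin{equation}\label{alg}
\theta_{n+1}=\theta_n-\alpha_n(g_n+\xi_n),\qquad g_n\in\D(\theta_n),\quad n\ge0 .
\end{equation}
Here $f:\R^d\to\R$ is locally Lipschitz, $\D$ is a generalized gradient of $f$, and the step sizes $\alpha_n>0$ are deterministic. For smooth $f$ one takes $g_n=\nabla f(\theta_n)$. There is a filtration $\{\F_n\}$ such that $\theta_n,g_n$ are $\F_n$-measurable and $\xi_n$ is $\F_{n+1}$-measurable. We write $S=\{\theta:0\in\D(\theta)\}$ for the stationary set, $\gamma_n=\sum_{i<n}\alpha_i$, and $B(x,r)$ for closed Euclidean balls.

\begin{assumption}\label{a:step}
The sequence $\{\alpha_n\}$ is non-increasing, $\alpha_{2n}\ge\alpha_n/2$ for all large $n$, and $\alpha_n\log n\to0$.
\end{assumption}

\begin{assumption}\label{a:noise}
For each compact $Q$ there is $C_Q<\infty$ such that, for all $n$,
\[
E(\xi_n|\F_n)=0,\qquad E(e^{|\xi_n|/C_Q}|\F_n)\le2\qquad\text{on }\{\theta_n\in Q\}.
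\]
\end{assumption}

\begin{assumption}\label{a:exc}
For each compact $Q$ there is $c_Q\in(0,1)$ such that, for all $n$ and all unit vectors $e$,
\[
P\big(e\cdot(g_n+\xi_n)\ge c_Q\,\big|\,\F_n\big)\ge c_Q\qquad\text{on }\{\theta_n\in Q,\ \dist(\theta_n,S)\le c_Q\}.
\]
\end{assumption}

\begin{assumption}\label{a:tame}
The map $\D$ is locally bounded, with closed graph and nonempty convex values. For every absolutely continuous curve $x(t)$ and almost every $t$, we have $(f\circ x)'(t)=p\cdot x'(t)$ for all $p\in\D(x(t))$. The restrictions of $f$ and $\D$ to each ball are definable in a polynomially bounded o-minimal structure.
\end{assumption}

Assumption \ref{a:noise} allows the law of the noise to depend arbitrarily on the past. Assumption \ref{a:exc} is an excitation condition. If $f$ is $C^1$ and $\D=\{\nabla f\}$, it follows from Assumption \ref{a:noise} whenever the conditional covariance of $\xi_n$ is uniformly positive definite near $S$. For nonsmooth $f$ it asks that the noise can occasionally overcome the subgradient. It holds in all cases if $\xi_n$ has an independent nondegenerate Gaussian component with a fixed law, however small.

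The first two sentences of Assumption \ref{a:tame} say that $\D$ is a conservative field for $f$ \cite{bp}. The assumption holds if $f$ is analytic and $\D=\{\nabla f\}$. It also holds if $f$ is semialgebraic or subanalytic and $\D$ is its Clarke subdifferential \cite{ddkl,vdm}.

A \emph{minimal component} is a compact connected component $Z$ of a level set of $f$, all of whose points are local minima. Under Assumption \ref{a:tame} it has an \emph{isolating neighborhood}, that is, a compact neighborhood $U_Z$ with $f>f(Z)$ on $U_Z\setminus Z$.

\begin{theorem}[Convergence]\label{t:conv}
Let Assumptions \ref{a:step}--\ref{a:tame} hold and let $Q$ be compact. There is $a_Q>0$, depending only on $f,\D,Q,C_Q,c_Q$, with the following property. If $\alpha_n\ge n^{-a_Q}$ for all large $n$, then w.p.1 on the event $\{\theta_n\in Q\text{ for all large }n\}$ there is a minimal component $\hat Z$ such that $\dist(\theta_n,\hat Z)\to0$. In particular, every accumulation point of $\{\theta_n\}$ is a local minimum of $f$.
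\end{theorem}

\begin{theorem}[Convergence Rate]\label{t:rate}
Under the conditions of Theorem \ref{t:conv}, w.p.1 on the same event,
\[
f(\theta_n)-f(\hat Z)=O(\alpha_n\log n).
\]
\end{theorem}

Both theorems rest on the next one, which also covers constant step sizes.

\begin{theorem}[Escape Time]\label{t:time}
Let Assumptions \ref{a:noise}--\ref{a:tame} hold and let $Q$ be compact. There are $N,K,\bar\alpha>0$, depending only on $f,\D,Q,C_Q,c_Q$, and finitely many minimal components $Z$ with disjoint isolating neighborhoods, such that the following is true. Suppose $\alpha\le\bar\alpha$ and $\alpha/4\le\alpha_n\le\alpha$ for all $n$. Then the first time at which $\theta_n$ lies outside $Q$ or in one of the sets
\begin{equation}\label{target}
\{\theta\in U_Z: f(\theta)\le f(Z)+K\alpha\log(1/\alpha)\}
\end{equation}
has expectation at most $\alpha^{-N}$.
\end{theorem}

\begin{corollary}\label{c:main}
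Let Assumptions \ref{a:noise}--\ref{a:tame} hold.
\begin{enumerate}
\item[(i)] If Assumption \ref{a:step} holds and $\log\alpha_n/\log n\to0$, the conclusions of Theorems \ref{t:conv} and \ref{t:rate} hold w.p.1 on $\{\sup_n|\theta_n|<\infty\}$.
\item[(ii)] Let $f$ be coercive, let $\theta_0$ be fixed, and let $\alpha_n=(n+n_0)^{-a}$ with $a>0$ small enough. Then these conclusions hold with probability tending to one as $n_0\to\infty$.
\end{enumerate}
\end{corollary}

The proof gives no useful numerical value of $N$, and Section \ref{s:trap} shows that $N$ must depend on the noise. The limit is a component rather than a point, because with $\sum\alpha_n^2=\infty$ the iterates can keep diffusing along a continuum of minima.

We now compare these results with the literature. Avoidance of linearly unstable points goes back to Pemantle \cite{pem90} and Brandi\`ere and Duflo \cite{bd}; see \cite{mhkc,jin} for later versions. In the nonsmooth case, active strict saddles are avoided \cite{bhs,ddj}, which gives convergence to local minima for generic Clarke regular semialgebraic problems \cite{ddj}. Without regularity and with bounded noise, the iterates can converge to non-minima \cite{li,lihu}, so a condition like Assumption \ref{a:exc} is needed. The paper \cite{lihu} also treats avoidance of sharply repulsive points under Gaussian noise. Degenerate saddle points are well understood in dimension one \cite{pem91,kar}. Theorem \ref{t:conv} makes no assumption on the type of the stationary points, in any dimension.

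For Langevin dynamics, escape and mixing times can be estimated through the Gibbs measure \cite{hks,zlc}, and logarithmic cooling leads to global minima \cite{gm}. These methods need isotropic Gaussian noise to dominate the dynamics. Large deviations handle general noise for smooth $f$ \cite{aimm}, but they resolve only times exponential in $1/\alpha$. To our knowledge, Theorem \ref{t:time} is the first polynomial bound for general noise and arbitrary degeneracies, even for polynomial $f$.

\section{Example 1: Supervised Learning}\label{s:nn}

Let $\ell_i(\theta)$ be the loss of a feedforward network with weights $\theta$ on the $i$-th of $m$ training pairs. Let $B_i(\theta)$ be the vector returned by backpropagation. For $\lambda\ge0$ put
\[
f(\theta)=\frac1m\sum_{i=1}^m\ell_i(\theta)+\frac\lambda2|\theta|^2,\qquad
\theta_{n+1}=\theta_n-\alpha_n\big(B_{I_n}(\theta_n)+\lambda\theta_n+\sigma W_n\big).
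\]
The indices $I_n$ are uniform on $\{1,\dots,m\}$, the $W_n$ are standard Gaussian vectors, and all are independent.

\begin{assumption}\label{a:nn}
The activation functions and the loss are locally Lipschitz and subanalytic, and backpropagation uses Clarke subgradients of these functions. Either $\sigma>0$, or all these functions are $C^1$ and $B_{I_0}(\theta)$ has positive definite covariance at each stationary point of $f$.
\end{assumption}

This covers ReLU, max-pooling, logistic and Gaussian activations, with quadratic or cross-entropy loss, at any depth and width.

\begin{theorem}
Under Assumption \ref{a:nn}, Assumptions \ref{a:noise}--\ref{a:tame} hold. Hence all results of Section \ref{s:main} apply to this algorithm.
\end{theorem}

Indeed, by \cite{bp} each $B_i$ is a selection of a conservative field $\D_i$ for $\ell_i$, definable on balls. Take $\D(\theta)=m^{-1}\sum_i\operatorname{conv}\D_i(\theta)+\lambda\theta$ and $g_n=m^{-1}\sum_iB_i(\theta_n)+\lambda\theta_n$. The noise is then a locally bounded martingale difference plus $\sigma W_n$. In particular, the spurious stationary points created by nonsmooth backpropagation do not attract the iterates. If $\ell_i\ge0$ and $\lambda>0$, Corollary \ref{c:main}(ii) applies.

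\section{Example 2: A Saddle Point That Traps the Iterates}\label{s:trap}

For $\theta=(x,y)\in\R^2$ let
\[
f(\theta)=x^2|\theta|^2-|\theta|^6+|\theta|^8 .
\]
The origin is not a local minimum, since $f(0,y)<0$ for $0<|y|<1$.

\begin{theorem}\label{t:trap}
Let $0<a<5/8$, $\alpha_n=(n+1)^{-a}$ and $M>20/a$. Let $g_n=\nabla f(\theta_n)$, and let the $\xi_n$ be independent centered Gaussian vectors with covariance $\operatorname{diag}(M,1)$. Then $P(\theta_n\to0)>0$ for every $\theta_0$.
\end{theorem}

For $a>1/2$, sufficiently flat inflection points already trap the iterates in dimension one \cite{pem91,kar}. Thus no power law can replace the step sizes of Corollary \ref{c:main}(i). In the example, the valleys leading down from the origin become narrower, and noise across a valley pushes the iterates back to its wide end. The same geometry underlies the failure of subelliptic estimates discovered by Journ\'e and Tr\'epreau \cite{jt}.

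\section{Outline of the Proof of Theorems \ref{t:conv}--\ref{t:time}}\label{s:outline}

Let $\alpha$ be the step size and $h=\alpha\log(1/\alpha)$.

\begin{step}
Lipschitz vector fields almost orthogonal to $\D$ are constructed (Lemma \ref{l:sel}) and replaced by gradients (Lemma \ref{l:grad}).
\end{step}
\begin{step}
Around any point $q$, the function $|x-q|^2/2$ is perturbed into an approximate first integral of the gradient flow on each annulus. The errors are summable over dyadic radii (Lemma \ref{l:first}). This summability is what makes the final bound polynomial.
\end{step}
\begin{step}
In polynomial time, $f(\theta_n)$ is very unlikely to increase by a large multiple of $h$ (Lemma \ref{l:climb}).
\end{step}
\begin{step}
With probability polynomial in $\alpha$, the iterates cross $O(\log(1/\alpha))$ consecutive dyadic annuli, inwards or outwards, inside a cone (Lemma \ref{l:sweep}).
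\end{step}
\begin{step}
By induction on the number of directions in which $f$ is nearly constant, the iterates can travel between any two points of a connected part of $\{|f-s|\le Kh\}$ (Lemma \ref{l:conn}). So they can descend from everywhere except the vicinity of a minimal component.
\end{step}

\section{Approximate First Integrals}\label{s:geo}

In this section a polynomially bounded o-minimal structure is fixed, and $f,\D$ are definable on all of $\R^d$. \emph{Every definable object may depend definably on finitely many real parameters.} The constants $C,c>0$ and the cardinalities of sets called finite are independent of these parameters. The fields and functions denoted by $u,v,w$ need not be definable.

We use monotonicity, definable choice, $C^k$ cell decomposition and Hardt's triviality theorem \cite{vd,vdm}. In particular, two points of a connected definable set are joined by a definable path, and the length of a definable curve is at most $C$ times its diameter. A \emph{graph} of dimension $j$ means the graph, in some orthonormal coordinates, of a definable $C$-Lipschitz map $\R^j\to\R^{d-j}$. We need four further facts.

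\begin{enumerate}
\item[(F1)] A definable set of dimension at most $j$ is covered by finitely many graphs of dimension at most $j$. This follows from the $L$-regular decomposition \cite{kp} and McShane's extension formula.

\item[(F2)] For a definable curve $\phi$ there is a finite set $E$ with $|\phi'(t)|\le C|\phi(t)|/\dist(t,E)$. Indeed, by the preparation theorem \cite{vds}, each coordinate is piecewise comparable to a function $b|t-t_0|^\lambda$, and its derivative is piecewise monotone. In particular, $\{|\phi'|>\lambda|\phi|\}$ has measure at most $C/\lambda$.

\item[(F3)] Let $\phi:\R^j\to[0,\infty]$ be definable. Suppose that $\{\phi>\lambda\}$ has measure at most $C/\lambda$ on each line parallel to a given axis, for all $\lambda>0$. Then $\phi\le C/\dist(\cdot,Z)$ for a nonempty closed definable $Z$ of dimension less than $j$. It suffices to put into $Z$ the endpoints of the intervals of monotonicity on these lines. By (F2), any definable map $\phi$ therefore satisfies $|\nabla\phi|\le C|\phi|/\dist(\cdot,Z)$ for such a $Z$.

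\item[(F4)] (Fefferman and Shvartsman \cite{fs}.) Let $K(x)\subset\R^d$ be compact and convex for $x\in W\subset\R^d$. Say that $K$ \emph{passes the test with constant} $\lambda$ if its restriction to any set of at most $2^d$ points has a $\lambda$-Lipschitz selection. In that case $K$ has a $C\lambda$-Lipschitz selection, with $C=C(d)$. We extend it to $\R^d$ by Kirszbraun's theorem.
\end{enumerate}

A \emph{system} is a definable set $G\subset\R^d\times\R^d$ of pairs $(x,p)$. For a vector field $w$ put
\[
\|w\|_G=\sup_{(x,p)\in G}|w(x)\cdot p| .
\]
We say that $G$ has \emph{bounded work} if $\int|p\cdot x'|\,dt\le C$ along definable curves $(x(t),p(t))$ in $G$. We say that $G$ is \emph{moderate} if, along such curves, $\{|p\cdot x'|>\lambda\}$ has measure at most $C/\lambda$ for all $\lambda>0$. Here $C$ may depend on the definable family of curves. Bounded work implies moderation, and both properties pass to finite unions.

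The gradient of a bounded definable $C^1$ function on a definable manifold has bounded work. So does the normal bundle of a definable manifold; for this system, $\|w\|_G<\infty$ means that $w$ is tangent. By the chain rule and (F2), with $s$ and $H>0$ as parameters,
\begin{align}
&\{(x,p/H):p\in\D(x),\ |f(x)-s|\le H\}&&\text{has bounded work},\label{slab}\\
&\{(x,p/(H+|f(x)-s|)):p\in\D(x)\}&&\text{is moderate}.\label{logsys}
\end{align}
A radius $r$ is \emph{$R$-far} from a set of radii if none of them lies in $[r/R,Rr]$.

Part (i) of the next lemma is akin to the extension property of the Lipschitz stratifications of Mostowski and Parusi\'nski \cite{par}. Such stratifications were applied to deterministic subgradient sequences in \cite{ls,cs}.

\begin{lemma}\label{l:sel}
\begin{enumerate}
\item[(i)] Let $G$ be moderate and let $\Gamma$ be a graph of dimension $j\ge1$. There is a closed definable $Z\subset\Gamma$ of dimension less than $j$ such that each unit tangent vector at $x\in\Gamma\setminus Z$ equals $v(x)$ for a field $v$ with $\Lip v+\|v\|_G\le C/\dist(x,Z)$.
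\item[(ii)] Let $G$ have bounded work and let $q\in\R^d$. There is a finite set of radii such that, if $r$ is $R$-far from it and $R\ge C$, some $C$-Lipschitz field $v$ satisfies
\[
|v(x)-(x-q)|\le CR^{-c}r,\qquad |v(x)\cdot p|\le CR^{-c}
\]
for all $x\in B(q,r)$ and all $p$ with $(x,p)\in G$.
\item[(iii)] Let $W$ be definable with diameter at most $C$, and let $\lambda,\tau>0$. For each $s$ outside a definable set of measure at most $C/\lambda$, some $C\lambda$-Lipschitz field $v$ satisfies
\[
|v(x)|\le\lambda,\qquad|v(x)\cdot p-1|\le\lambda\tau\qquad(x\in W,\ |f(x)-s|\le\tau,\ p\in\D(x)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Passing the test in (F4) is a definable condition. Suppose a definable family $K_t$ fails the test with constant $\lambda(t)$ for $t\in I$. Choose definable curves $x_1(t),\dots,x_{2^d}(t)$ which witness the failure. Their velocities cannot form an admissible selection. So for almost every $t\in I$,
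\begin{equation}\label{witness}
x_i'\notin K_t(x_i)\ \text{ for some }i,\qquad\text{or}\qquad|x_i'-x_k'|>\lambda(t)|x_i-x_k|\ \text{ for some }i,k.
\end{equation}

(i) Let $x(t)$ be the curve in $\Gamma$ above a coordinate line. Let $K_t(y)$ consist of the $v$ with $|v-x'(t)|\le\lambda|y-x(t)|$ and $|v\cdot p|\le\lambda$ whenever $(y,p)\in G$. By \eqref{witness}, (F2) and moderation, the test with constant $\lambda$ fails on a set of measure at most $C/\lambda$. Apply (F3) to the infimum of the $\lambda$ for which it is passed, and then (F4). This treats the $j$ coordinate tangent vectors. Linear combinations give the others.

(ii) For $x\in B(q,r)$, let $K_r(x)$ consist of the $v$ with $|rv-(x-q)|\le\beta r$ and $|rv\cdot p|\le\beta$ whenever $(x,p)\in G$. Use the test constant $\Lambda/r$, with $\beta\in(0,1]$ and $\Lambda$ as parameters, and measure sets of radii by $dr/r$. The curves $(x_i(r)-q)/r$ have bounded length and $G$ has bounded work. Hence the first alternative in \eqref{witness} has measure at most $C/\beta$. The constant in (F2) does not depend on $\Lambda$, so we may fix $\Lambda$ to be twice that constant. The second alternative then implies $\dist(r,E)<r/2$, and has measure at most $C$.

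Consider the supremum of $r_2/r_1$ over all parameters and all intervals $[r_1,r_2]$ on which the test fails. It is a finite, monotone, definable function of $\beta$. By polynomial boundedness it is at most $C\beta^{-C}$. Let $\beta(r)$ be the infimum of the $\beta$ for which the test is passed, or $1$ if there are none. Take as the finite set the endpoints of the intervals of monotonicity of $\beta(\cdot)$. If $r$ is $R$-far from them, then $\beta(\cdot)\ge\beta(r)$ on $[r,Rr]$ or on $[r/R,r]$. Thus $\beta(r)\le CR^{-c}$, and (F4) applies.

(iii) Let $K_s(x)$ be defined by the two required inequalities, with test constant $\lambda$. The curves $x_i(s)$ and $(f(x_i(s))-s)/\tau$ have bounded length. The derivative of the latter is $(p\cdot x_i'-1)/\tau$ for all $p\in\D(x_i)$. So \eqref{witness} holds on a set of measure at most $C/\lambda$.
\end{proof}

\begin{lemma}\label{l:grad}
Let $G$ be moderate and let $q\in\R^d$.
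\begin{enumerate}
\item[(i)] There is a system $G^0$ of bounded work such that $\|w\|_{G^0}<\infty$ implies $\|w\|_G\le C\Lip w$.
\item[(ii)] For each Lipschitz field $w$ there is $u\in C^{1,1}(\R^d)$ with $\nabla u(q)=w(q)$ and
\[
\Lip\nabla u+\|w-\nabla u\|_G\le C\Lip w .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Add $\{q\}\times\R^d$ to $G$ and assume $\Lip w\le1$. We use induction on a finite list of graphs, containing $\{q\}$, which covers the base points $x$ of $G$. A step replaces a graph of the largest dimension by finitely many of smaller dimension, so the induction terminates. If only $\{q\}$ remains, take $G^0=\{q\}\times\R^d$ and $u$ linear.

Otherwise let $\Gamma\neq\{q\}$ be a graph of the largest dimension. Choose $Z$ as in Lemma \ref{l:sel}(i), or $Z=\emptyset$ if $\Gamma$ is a point. By (F3) we may assume that $\Gamma\setminus Z$ is $C^2$ with curvature at most $C/\dist(\cdot,Z)$. Let $X$ be the union of the other graphs and of lower-dimensional graphs covering $Z$. Put $\ell(x)=\dist(x,X)$, and choose definably a nearest point $\bar x\in X$.

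For $x\in\Gamma\setminus X$ let $P(x)$ be the tangent projector. Consider the following vectors $p'$ at $x$:
\[
Pp\ \text{ for }(x,p)\in G;\qquad n/\ell(x)\ \text{ for unit normals }n;\qquad\text{the gradients on $\Gamma$ of the entries of }P .
\]
They form a moderate system and satisfy $|p'|\le C/\ell(x)$. Let $G'$ consist of the pairs $(\bar x,p')$ and the part of $G$ above $X$. Along a curve,
\[
|p'\cdot\bar x'|\le|p'\cdot x'|+C|(x-\bar x)'|/|x-\bar x| ,
\]
so $G'$ is moderate by (F2). The induction hypothesis applies to $G'$. For any field $v$,
\begin{equation}\label{transport}
|v(x)\cdot p'|\le\|v\|_{G'}+C\Lip v .
\end{equation}
Part (i) follows by adding the normal bundle of $\Gamma\setminus X$ to $(G')^0$.

For (ii), let $u_1$ be given by the induction hypothesis and put $v=w-\nabla u_1$. Define $b=v-Pv$ on $\Gamma\setminus X$ and $b=0$ on $X$. By \eqref{transport}, $|b|\le C\ell$ and $|\partial_{Pv}P|\le C$. For a unit tangent vector $e$, symmetry of the second fundamental form gives $(\partial_eP)Pv=(\partial_{Pv}P)e$. Hence $|(\partial_eP)v|\le C$, and $b$ is locally $C$-Lipschitz on $\Gamma\setminus X$. It follows that
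\[
|b(x)-b(y)|\le C|x-y|,\qquad|b(x)\cdot(y-x)|\le C|x-y|^2\qquad(x,y\in\Gamma\cup X).
\]
For $|x-y|\ge c\,\ell(x)$ this uses only $|b|\le C\ell$. For closer points it uses the local Lipschitz bound and the curvature bound. Whitney's extension theorem gives $u_2$ with $\Lip\nabla u_2\le C$, and with $u_2=0$, $\nabla u_2=b$ on $\Gamma\cup X$. Put $u=u_1+u_2$. Then $w-\nabla u$ equals $v$ on $X$ and $Pv$ on $\Gamma\setminus X$, so \eqref{transport} finishes the proof.
\end{proof}

Applying Lemma \ref{l:grad}(ii) to the field of Lemma \ref{l:sel}(ii) would lose the factor $R^{-c}$. The next lemma keeps it.

\begin{lemma}\label{l:first}
Let $G$ have bounded work and let $q\in\R^d$. There is a finite set of radii such that, if $r$ is $R$-far from it and $R\ge C$, some $u\in C^{1,1}(\R^d)$ satisfies $\Lip\nabla u\le C$, $\|\nabla u\|_G\le CR^{-c}$ and
\[
\big|u(x)-\tfrac12|x-q|^2\big|+r\,|\nabla u(x)-(x-q)|\le CR^{-c}r^2\qquad\text{for }r/2\le|x-q|\le2r .
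\]
\end{lemma}

\begin{proof}
Call $(w,u)$ a \emph{$\beta$-pair} for $(G,X)$ if $w$ and $\nabla u$ are $C$-Lipschitz, $\|w\|_G\le\beta$, and $|w-\nabla u|\le\beta\dist(\cdot,X)$.

\medskip\noindent
\emph{Claim. Let $G$ have bounded work, let $X'$ be a nonempty finite union of graphs, and let $\Gamma$ be a graph of dimension $1\le j<d$. There are a system $G'$ of bounded work and a set $X''$, obtained by adding to $X'$ finitely many graphs of dimension less than $j$, with the following property. For small $\beta$ and each $\beta$-pair $(w,u)$ for $(G',X'')$, there is a $C\beta^c$-pair $(w',u')$ for $(G,X'\cup\Gamma)$ with $|\nabla u'-\nabla u|\le C\beta^c\dist(\cdot,X')$.}
\medskip

We first deduce the lemma. By Lemma \ref{l:sel}(i) with $\Gamma=\R^d$, there is a finite union $X$ of graphs of dimension less than $d$ such that $|p|\le C/\dist(x,X)$ on $G$. We include $\{q\}$ among them. Any $\beta$-pair for $(G,X)$ then has $\|\nabla u\|_G\le C\beta$. Repeated use of the Claim reduces $(G,X)$ to $(G^*,X^*)$ with $X^*\ni q$ finite.

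Take the radii of Lemma \ref{l:sel}(ii) for $G^*$, together with the distances from $q$ to the other points of $X^*$. Let $v$ be the field of that lemma on $B(q,4r)$. Let $\chi$ be a smooth function of $|x-q|/r$, equal to $1$ on $[1/2,2]$ and supported in $[1/4,4]$. Then $\chi\,(x-q)$ is the gradient of a radial function $u$, and $(\chi v,u)$ is a $CR^{-c}$-pair for $(G^*,X^*)$. The Claim turns it into a pair for $(G,X)$ and changes $\nabla u$ by at most $CR^{-c}|x-q|$, with a smaller $c$. This gives the lemma. It remains to prove the Claim.

\medskip\noindent
\emph{(a) Choice of $X''$ and $G'$.}
Let $\rho_1(x),\dots,\rho_k(x)$ be the radii of Lemma \ref{l:sel}(ii) for $G$ and the center $x\in\Gamma$. Let $G_1$ be the union of $G$ and the normal bundle of the smooth part of $\Gamma$. Choose $Z\subset\Gamma$ as in Lemma \ref{l:sel}(i) for $G_1$. By (F3) we may assume that, off $Z$, the $\rho_b$ and the map defining $\Gamma$ are $C^4$, that the $i$-th derivative of this map is $O(\dist(\cdot,Z)^{1-i})$, and that $|\nabla\log\rho_b|\le C/\dist(\cdot,Z)$. Add graphs covering $Z$ to $X'$ to obtain $X''$.

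For the rest of the proof put $\ell=\dist(\cdot,X'')$ and $r=\dist(\cdot,\Gamma)$. On the tube $T=\{r<c\ell\}$ the nearest-point projection $\pi$ onto $\Gamma$ is $C^3$. Put $\nu(x)=x-\pi(x)$, and extend $\rho_b$ to $T$ as $\rho_b\circ\pi$. The superscripts $\top$ and $\perp$ refer to the tangent space at $\pi(x)$. The matrix $\nabla\nu$ differs from the normal projector by $O(r/\ell)$, and $|\nabla^2\pi|\le C/\ell$. Since $\pi=\nabla(|x|^2-r^2)/2$, the tensor $\nabla^2\pi$ is symmetric in all three indices.

Let $G'$ contain $G_1$ and the gradients of the components of the bounded maps
\[
\nabla\pi\ \text{ on }T,\qquad\nu/r\ \text{ and }\ r/(r+\rho_b)\ \text{ on }T\setminus\Gamma .
\]
The vectors $\ell\,\nabla\partial_i\log\rho_b$ on $T$ form a moderate system by (F2). We also include in $G'$ the system which Lemma \ref{l:grad}(i) assigns to it.

Let $(w,u)$ be a $\beta$-pair for $(G',X'')$. Put $\kappa=w\cdot\nabla\log r=w\cdot\nu/r^2$ and $\kappa_b=w\cdot\nabla\log\rho_b$. Since $w$ is Lipschitz and tangent to $\Gamma$, we have $|\kappa|\le C$. The other parts of $G'$ give
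\begin{equation}\label{rigid}
|\nabla^2\pi\,w|\le C,\qquad|w^\perp-\kappa\nu|\le C\beta r,\qquad
|\kappa-\kappa_b|\le4\beta\max\Big\{\frac r{\rho_b},\frac{\rho_b}r\Big\},\qquad|\nabla\kappa_b|\le\frac C\ell .
\end{equation}
Moreover $|\nabla u(\pi x)-w(x)|\le C\ell$. So the first bound and the symmetry of $\nabla^2\pi$ show that $\nabla(u\circ\pi)$ is locally $C$-Lipschitz on $T$.

\medskip\noindent
\emph{(b) The function $u'$.}
Put $\tau=\beta^{1/4}$ and $R=\beta^{-1/(100k)}$. Call $x\in T\setminus\Gamma$ \emph{free} if $r(x)$ is $2R$-far from the $\rho_b(x)$. Take a Whitney partition of unity $\{\chi_i\}$ on $\Gamma\setminus X''$ at the scale $\tau\ell$. Thus $\chi_i$ is supported in $B(x_i,\tau\ell_i)$, where $x_i\in\Gamma$ and $\ell_i=\ell(x_i)$, the supports have bounded overlap, and $|\nabla^m\chi_i|\le C(\tau\ell_i)^{-m}$ for $m\le2$. Since $R^{6k}<\beta^{-1/4}$, we can choose $\sigma_i\in[\beta^{1/2}\ell_i,\tau\ell_i]$ which is $R^3$-far from the $\rho_b(x_i)$. Let $T_i$ be the set where $\pi(x)\in\operatorname{supp}\chi_i$ and $r\le\sigma_i$.

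On $T_i$, both $\log\rho_b$ and $\kappa_b$ vary by $O(\tau)$. Each component of $\bigcup_b[\rho_b(x_i)/R^2,R^2\rho_b(x_i)]$ has endpoint ratio at most $R^{4k}$, and $\beta R^{4k}\le\tau$. By \eqref{rigid}, $\kappa$ is constant up to $O(\tau)$ on the points of $T_i$ for which $r$ lies in a given component. Hence there is a smooth $\bar\kappa_i(r)$, vanishing near $0$, with $|\bar\kappa_i|+r|\bar\kappa_i'|\le C$ and
\begin{equation}\label{kbar}
|\kappa-\bar\kappa_i(r)|\le C\tau\qquad\text{at the points of $T_i\setminus\Gamma$ which are not free.}
\end{equation}
Let $\omega$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $\omega_i=\omega(r/\sigma_i)$ and
\[
\phi_i=u\circ\pi-u+\int_0^r\bar\kappa_i(t)\,t\,dt,\qquad u'=u+\sum_i(\chi_i\circ\pi)\,\omega_i\,\phi_i .
\]
On $\Gamma$ we have $\phi_i=0$ and $|\nabla\phi_i|=|(\nabla u)^\perp|\le\beta\ell$. As $\nabla\phi_i$ is locally $C$-Lipschitz, $|\nabla\phi_i|\le C\sigma_i$ and $|\phi_i|\le C\sigma_i^2$ on $T_i$. Therefore $\Lip\nabla u'\le C$ and $|\nabla u'-\nabla u|\le C\tau\ell$.

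The field $z=w-\nabla u'$ is $C$-Lipschitz and $|z|\le C\tau\ell$. Where $r\ge2\tau\ell$ we have $u'=u$, so $|z|\le\tau r$. Gradients of functions of $\pi$ are tangential, so on $T\setminus\Gamma$
\[
z^\perp=\sum_i(\chi_i\circ\pi)\big[(1-\omega_i)(w-\nabla u)^\perp+\omega_i(w^\perp-\bar\kappa_i\nu)-\phi_i\nabla\omega_i\big].
\]
The first term is $O(\tau r)$, since it vanishes for $r\le\sigma_i/2$. The last term is a bounded multiple of $\nu$ and vanishes at points which are not free. Put $\psi=z\cdot\nu/r^2$. From \eqref{rigid} and \eqref{kbar} we get
\[
z^\perp=\psi\nu+O(\tau r),\qquad|\psi|\le C,\qquad|\psi|\le C\tau\ \text{ at points which are not free}.
\]
Also $|\nabla\psi|\le C/r$, because $\nabla\nu\,z=O(r)$.

\medskip\noindent
\emph{(c) Removing the radial part of $z$.}
Take a Whitney partition of unity $\{\zeta_m\}$ of $\R^d\setminus\Gamma$ whose supports have diameter at most $r/100$. Keep those $m$ for which the support contains a free point $y_m$ with $r(y_m)\le2\tau\ell(y_m)$. Let $v_m$ be the field of Lemma \ref{l:sel}(ii) for $G$, with center $\pi(y_m)$ and radius $2r(y_m)$. Put $\delta=\tau+R^{-c}$. On the support of $\zeta_m$ we have $|v_m|\le Cr$ and $v_m^\perp=\nu+O(\delta r)$.

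The field $n_1=\sum_m\zeta_m\psi v_m$ is therefore $C$-Lipschitz, and $\|n_1\|_G\le C\delta$. The remainder $z_1=z-n_1$ satisfies $|z_1|\le C\tau\ell$ everywhere, $|z_1^\perp|\le C\delta r$ on $T$, and $|z_1|\le C\delta r$ where $r\ge3\tau\ell$.

\medskip\noindent
\emph{(d) Removing the tangential part.}
Cover $\{r\le3\tau\ell\}\setminus X''$, with bounded overlap, by balls in $T$ centered on $\Gamma$ whose radii are a small constant times $\ell$. For each ball, Lemma \ref{l:sel}(i) extends an orthonormal tangent basis at the center to fields $v_1,\dots,v_j$ with $\Lip v_i+\|v_i\|_{G_1}\le C/\ell$. They are tangent to $\Gamma$, so $|v_i^\perp|\le Cr/\ell$. On the ball write $z_1^\top=\sum_ib_iv_i^\top$. The coefficients $b_i$ are $C$-Lipschitz and $|b_i|\le C|z_1|$.

Glue the fields $\sum_ib_iv_i$ by a partition of unity at the scale $\ell$, with sum $1$ on the covered set. The result is a $C$-Lipschitz field $n_2$ with $\|n_2\|_G\le C\tau$ and $|z_1-n_2|\le C\delta\min\{r,\ell\}$. Hence $(w-n_1-n_2,u')$ is the required pair.
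\end{proof}

\section{Proof of Theorems \ref{t:conv}--\ref{t:time}}\label{s:proof}

Fix $Q$, and let $Q^+$ be a closed ball containing the $1$-neighborhood of $Q$. Take a compactly supported semialgebraic $C^1$ function $\chi$ equal to $1$ near $Q^+$. Replace $f$ by $\chi f$ and $\D$ by $\chi\D+f\nabla\chi$. Now Section \ref{s:geo} applies, $\D$ is bounded by a constant $L$, and $f$ is $L$-Lipschitz. After the iterates leave $Q$ we continue them with zero noise.

A \emph{run} is a process \eqref{alg} modified in this way, with deterministic $\theta_0$ and $\alpha/4\le\alpha_n\le\alpha$. Conditionally on the past at a stopping time, the future of a run is a run. The \emph{path} of a run is its piecewise linear interpolation. Constants never depend on the run or on $\alpha$, and $\alpha$ is always small.

\begin{lemma}\label{l:climb}
Let $H>0$ and $T\ge1$. With probability at least $1-CT^Ce^{-cH/\alpha}$, the following hold for all $n\le m\le T$:
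\begin{enumerate}
\item[(i)] $|\theta_{n+1}-\theta_n|\le H$ and $f(\theta_m)\le f(\theta_n)+H$;
\item[(ii)] if $f(\theta_i)\ge f(\theta_n)-H$ for $n\le i\le m$, then $|\theta_m-\theta_n|^2\le16H(\gamma_m-\gamma_n+H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an event \emph{likely} if it satisfies a bound of the stated form. We may assume that $H/\alpha$ is large. A \emph{cell} of rank $j\in\{0,\dots,d\}$, with constants $A,\delta$, consists of:
\begin{itemize}
\item scales $r,H$ with $H\le Ar$;
\item a set $W$ of diameter at most $2r$, which is the intersection of at most $j+1$ balls with a set $\{s_1\le f\le s_2\}$, where $s_2-s_1\le2H$;
\item orthonormal vectors $e_1,\dots,e_j$ with span $E$, and $\mu\in E$ with $|\mu|\le AH/r$;
\item fields $v_i$ with $\Lip v_i\le\delta/r$, such that $|v_i-e_i|\le\delta$ and $|v_i\cdot(p-\mu)|\le\delta H/r$ at each $x\in W$, for all $p\in\D(x)$.
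\end{itemize}
The \emph{units} of the cell are $r$ for space, $H$ for $f$, and $r^2/H$ for the time $\gamma$. A \emph{passage} is an interval $[n,m]\subset[0,T]$ with $\theta_n,\dots,\theta_m\in W$ and $\gamma_m-\gamma_n\le r^2/H$. Increments over a passage are denoted by $\Delta$, and $P_E$ is the orthogonal projector onto $E$.

In the units of a cell, it is likely that all one-step increments of $\theta_n$, $f(\theta_n)$, $\gamma_n$ are $O(\delta)$, and that on all passages
\begin{equation}\label{frame}
P_E\Delta\theta=-\mu\,\Delta\gamma+O(\delta).
\end{equation}
The first statement follows from the exponential moments. For the second, apply Lemma \ref{l:grad}(ii) to $v_i$ and the system \eqref{slab}, with $q\in W$. In the original units this gives $u_i$ with $\Lip\nabla u_i\le C\delta/r$, and on $W$
\[
\nabla u_i=e_i+O(\delta),\qquad\nabla u_i\cdot p=e_i\cdot\mu+O(\delta H/r).
\]
Expand $\Delta u_i$ by Taylor's formula. By Bernstein's inequality it is likely that the martingale term is at most $\delta r$ and that $\sum|\theta_{n+1}-\theta_n|\le C\Delta\gamma+H$. Then $\sum|\theta_{n+1}-\theta_n|^2\le Cr^2$, so the remainder is $O(\delta r)$. This proves \eqref{frame}.

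We prove the following by descending induction on $j$. \emph{For all $A,\eta>0$ there is $\delta>0$ such that, for each cell of rank $j$ with constants $A,\delta$, it is likely that}
\begin{equation}\label{diss}
\Delta f+2b\cdot\Delta\theta-|b|^2\Delta\gamma\le\eta
\end{equation}
\emph{in the units of the cell, for all passages and all $|b|\le A$.}

Using a finite net, it suffices to prove this for a fixed $b$ with $C\eta$ in place of $\eta$. By \eqref{frame}, the component $P_Eb$ contributes at most $-\mu\cdot\Delta\theta+O(\delta)$. So we may assume $b\perp E$ and bound $\Delta F-|b|^2\Delta\gamma$, where $F(x)=f(x)+(2b-\mu)\cdot x$.

We choose in this order a large $\lambda$, a large $A'$, a small $\eta'$, a small $\delta'$ suitable for rank $j+1$ and $(A',\eta')$, a small $H'$, and a small $\delta$. Apply Lemma \ref{l:sel}(iii) to $F$ with $\tau=A'H'$. The exceptional levels form finitely many intervals of total length at most $\eta$. Call the other levels \emph{regular}.

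Suppose $x=\theta_n\in W$ and $F(x)$ is regular, and let $v$ be the corresponding field. Subtract from $v$ a constant combination of the $v_i$ so that $v(x)\perp E$. Since $v_i\cdot(p+2b-\mu)=O(\delta)$, we still have
\[
v\cdot(p+2b-\mu)=1+O(\lambda\tau+\lambda\delta)\qquad\text{on }W\cap\{|F-F(x)|\le\tau\}.
\]
Hence $\sigma=|v(x)|$ satisfies $0<\sigma\le C\lambda$. If $j=d$ this is impossible, so no regular level is visited. If $j<d$, put $e=v(x)/\sigma$ and define a new cell by the scales $\sigma H'$ and $H'$ and by
\begin{gather*}
W'=W\cap B(x,\sigma H')\cap\{|f-f(x)|\le H'\},\\
e_{j+1}=e,\qquad v_{j+1}=v/\sigma,\qquad\mu'=\mu+(1/\sigma-2b\cdot e)\,e .
\end{gather*}
On $W'$ we have $|F-F(x)|\le\tau$ and $|v/\sigma-e|\le C\lambda H'$. In the original units, the ratio of the new scales is $H/(\sigma r)\le2L+6A^2$. It follows that this is a cell of rank $j+1$ with constants $A',\delta'$. By conditioning on $\F_n$ and taking a union over $n$, it is likely that the one-step bounds, \eqref{frame} and \eqref{diss} hold for all these cells.

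Consider a passage of the new cell starting at $n$. Let $D,\phi,t$ be the increments of $\theta,f,\gamma$ in the new units. Put $\hat b=\sigma b$ and $\hat\mu=\sigma\mu$. Write $o(1)$ for terms which tend to zero with $\eta'$ and $\delta'$. Then
\[
P_ED=-\hat\mu t+o(1),\qquad e\cdot D=-t+2t\,\hat b\cdot e+o(1).
\]
Let $k=D-P_ED-t\hat b$. Apply \eqref{diss} in the new cell with the vector $\hat b-\hat\mu+k$. Since $t\le1$, this gives
\[
J:=\frac{\Delta F-(|b|^2+\eta)\Delta\gamma}{H'}=\phi+(2\hat b-\hat\mu)\cdot D-(|\hat b|^2+\eta\sigma^2)t\le o(1)-|k|^2-\eta\sigma^2t .
\]
Suppose $J>0$. Then $k=o(1)$ and $\sigma t\le\sigma\sqrt t=o(1)$. It follows successively that $D=o(1)$, $t=o(1)$ and $\phi=o(1)$. So the passage of the new cell can be continued by one more step, provided that this step stays in $W$.

Now take a passage of the original cell on which $F$ has only regular values. Split it into consecutive maximal passages of new cells. All but the last have $J\le0$, and the last has $J\le1$. Thus $\Delta F-(|b|^2+\eta)\Delta\gamma\le H'$.

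On a general passage, $F$ crosses upwards each interval of regular levels between its initial value and a larger final value. It does so during disjoint time intervals, up to one step at each end. Summing over these finitely many intervals and adding the exceptional levels gives $\Delta F-|b|^2\Delta\gamma\le2\eta+C(H'+\delta)$. This completes the induction.

Finally take $j=0$, $A=2$, $\eta=1/2$ and $W=B(\theta_n,r)\cap\{|f-f(\theta_n)|\le H\}$, conditionally on $\F_n$. With $r=TH$ and $b=0$, \eqref{diss} excludes an upward crossing of $[f(\theta_n),f(\theta_n)+H]$. This proves (i). For (ii) take $r^2=16H(\gamma_m-\gamma_n+H)$. If the run left the ball, then $|\Delta\theta|\ge3r/4$ one step earlier. For $b$ of length $2H/r$ in the direction of $\Delta\theta$, the left side of \eqref{diss} would be at least $-H+3H-H/4>H/2$ in the original units.
\end{proof}

Let $Q_0=\{x\in Q:\dist(x,S)\le c_Q\}$. By Assumptions \ref{a:noise} and \ref{a:exc}, for $\theta_n\in Q_0$ and any unit vector $e$,
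\begin{equation}\label{push}
P\big(e\cdot(g_n+\xi_n)\ge c,\ |g_n+\xi_n|\le C\,\big|\,\F_n\big)\ge c .
\end{equation}
The next lemma is a discrete form of Hopf's barrier argument.

\begin{lemma}\label{l:barrier}
Let $B,M\ge1$. Let $\phi\ge0$ satisfy $\Lip\nabla\phi\le B/r^2$, and suppose that on a Borel set $W\subset Q_0$
\[
\phi\le B,\qquad|\nabla\phi|\ge1/(Br),\qquad|\nabla\phi(x)\cdot p|\le M\alpha/r^2\quad(p\in\D(x)).
\]
Let $\theta_0\in W$ and let $\tau$ be the exit time from $W$. If $r\ge CM\alpha$, then with probability at least $e^{-CM}$,
\[
\tau\le Cr^2/(M\alpha^2)\qquad\text{and}\qquad\phi(\theta_\tau)\le\phi(\theta_0)+1/B .
\]
Here $C$ depends on $B$, but not on $M$ or $r$.
\end{lemma}

\begin{proof}
Put $\epsilon=M\alpha/r$ and $z=\Lambda M(\phi(\theta_n)-\phi(\theta_{n+1}))$ for $n<\tau$. Taylor's formula gives $E(z|\F_n)\ge-C\Lambda\epsilon^2$. By \eqref{push}, $z\ge c\Lambda\epsilon$ with conditional probability at least $c$. Since $e^z\ge1+z+(z^+)^2/2$, a large constant $\Lambda$ gives $E(e^z|\F_n)\ge1+\epsilon^2$. So $X_n=e^{-\Lambda M\phi(\theta_n)}(1+\epsilon^2)^{-n}$, stopped at $\tau$, is a submartingale with values in $[0,1]$. Outside the stated event its limit is at most $X_0/2$. The event therefore has probability at least $X_0/2$.
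\end{proof}

Put $h=\alpha\log(1/\alpha)$. Fix a constant $K_0$ and a level $s$, and define
\[
\Lambda_K=\{x:|f(x)-s|\le Kh\},\qquad\Omega=\{x\in Q_0:f(x)>s-K_0h\}.
\]
We say that a run \emph{can be steered} to do something if, with probability at least $\alpha^N$ and within $\alpha^{-N}$ steps, it either does so or leaves $\Omega$. The exponent $N$ may depend on constants such as $K_0$ and $K$, but not on $s$ or on the points and radii involved. A bounded number of steerings can be concatenated.

Write $x\to y$ if every run starting in $B(x,h)$ can be steered into $B(y,h)$. By \eqref{push}, a step reduces a distance exceeding $h$ by $c\alpha$ with probability at least $c$. Hence, for every constant $C$,
\begin{equation}\label{short}
|x-y|\le Ch\quad\Longrightarrow\quad x\to y .
\end{equation}

Let $G_*$ be the system \eqref{logsys} with $H=h$. A \emph{$j$-frame of size} $\rho\in(0,1]$ at $q$ consists of fields $v_1,\dots,v_j$, orthonormal at $q$, with $\Lip v_i+\|v_i\|_{G_*}\le1/\rho$. Every point has the empty frame, of size $1$. Let $E$ be the span of the $v_i(q)$. Lemma \ref{l:grad}(ii) provides \emph{coordinates} $Y=(Y_1,\dots,Y_j)$ with
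\begin{equation}\label{coord}
Y(q)=0,\qquad\nabla Y_i(q)=v_i(q),\qquad\Lip\nabla Y_i+\|\nabla Y_i\|_{G_*}\le C/\rho .
\end{equation}
Define the cones $V_t=\{x:|P_E(x-q)|\le t|x-q|\}$. For $j=0$ they equal $\R^d$.

\begin{lemma}\label{l:sweep}
For each $K$ there are $K'\ge K$ and $A$ with the following property. Given a $j$-frame of size $\rho$ at $q$, with $j<d$, there is a finite set of marked radii. Call $[r_1,r_2]$ \emph{clean} if $Ah\le r_1\le r_2\le\rho/A$ and $[r_1/A,Ar_2]$ contains no marked radius. For a clean interval put
\[
\Sigma=\Lambda_{K'}\cap V_{1/2}\cap\{r_1/2\le|x-q|\le2r_2\}.
\]
\begin{enumerate}
\item[(i)] The map $x\mapsto|x-q|$ is a trivial fibration of $\Sigma$ over $[r_1/2,2r_2]$.
\item[(ii)] Each $x\in\Sigma$ has a $(j+1)$-frame of size $c|x-q|$.
\item[(iii)] Let $x\in\Lambda_K\cap V_{1/1000}$ be such that $|x-q|$ is one endpoint of $[r_1,r_2]$, and let $r'$ be the other. A run starting in $B(x,h)$ can be steered to a point $z$ with $r'/2\le|z-q|\le2r'$ which is joined to $x$ in $\Sigma$.
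\end{enumerate}
\end{lemma}

\begin{proof}
For now let $K'$ be a parameter. Let $G$ be the union of \eqref{slab}, with $H=K'h$, and the system $G_*^0$ of Lemma \ref{l:grad}(i). Mark the radii of Lemma \ref{l:first} for $G$. Mark also the finitely many radii given by Hardt's theorem for $|x-q|$ on $\Lambda_{K'}\cap V_{1/2}$; this gives (i). If $u$ is the function of Lemma \ref{l:first} at the radius $r=|x-q|$, then $\|\nabla u\|_{G_*}\le C$. Orthonormalizing $v_1,\dots,v_j,\nabla u/r$ at $x$ gives (ii).

For (iii) we proceed in stages. A stage starts at a point $x_0$ with $r=|x_0-q|$ and $|Y(x_0)|\le r/100$. For large $A$ the initial point qualifies. With $u$ from Lemma \ref{l:first} at the radius $r$, put
\[
U=\Big(\frac{u-u(x_0)}{r^2}\mp\frac1{100},\ \frac Yr\Big),
\]
taking the upper sign for outward motion. Let $W$ be the part of $\Omega\cap\Lambda_{K'}$ where $r/2\le|x-q|\le2r$ and $1/200\le|U|\le1/50$. On $W$ the ratio $|x-q|/r$ lies in $[0.9,1.1]$, and the rows of $r\nabla U$ are nearly orthonormal. Let $\phi$ be $|U|^2$, cut off outside $B(q,3r)$. By Lemma \ref{l:first} and \eqref{coord}, Lemma \ref{l:barrier} applies with a fixed $B$ and
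\[
M=1+CK'\big(R^{-c}+r/\rho\big)\log(1/\alpha),\qquad R=\tfrac A2\min\{r/r_1,\,r_2/r\}.
\]

Count it provisionally as a success if the run leaves $\Omega$, if its path leaves $\Lambda_{K'}$, or if it makes a step longer than $K'h$. Otherwise the event of Lemma \ref{l:barrier} ends the stage with $|U|<1/200$, because $|U(x_0)|\le\sqrt2/100$. The radius has then changed in the desired direction by between $r/300$ and $r/50$. The next stage can start, and the path has stayed in $\Sigma$. We stop on passing $r'$.

There are $O(\log(1/\alpha))$ stages, and their radii progress geometrically. The sum of their values of $M$ is therefore at most $C(1+K'A^{-c})\log(1/\alpha)$. So if $A$ is large in terms of $K'$, provisional success occurs within $\alpha^{-3}$ steps with probability at least $\alpha^{N_0}$, \emph{where $N_0$ does not depend on $K'$}. Now choose $K'$. By Lemma \ref{l:climb}(i) it can be taken so large that a long step, or an exit from $\Lambda_{K'}$ before the run leaves $\Omega$, has probability at most $\alpha^{N_0}/2$. Then choose $A$.
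\end{proof}

The clean intervals are contained in boundedly many maximal ones. Their complement in $[h,\rho]$ has bounded length on the logarithmic scale.

\begin{lemma}\label{l:conn}
For each $j\le d$ and each $K$ there is $\eta>0$ with the following property. If $y$ has a $j$-frame of size $\rho$, and $x$ is joined to $y$ in $\Lambda_K\cap B(y,\eta\rho)$, then $x\to y$.
\end{lemma}

\begin{proof}
Subdividing a path shows that the statement for $j$ implies:
\begin{quote}
$(*_j)$ If a path in $\Lambda_K$ from $x$ to $y$ has length at most $C\rho$, and each of its points has a $j$-frame of size $\rho$, then $x\to y$.
\end{quote}
Statement $(*_{d+1})$ is vacuous. We assume $(*_{j+1})$ for all $K,C$ and prove the lemma for $j$. Let $E$ and $Y$ belong to the frame at $y$.

\medskip\noindent
\emph{(a) Transversal moves. If $z$ is joined to $z'$ in $\Lambda_K\cap B(y,c\rho)\cap(z+E^\perp)$, then $z\to z'$.}

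For $j=d$ there is nothing to prove. Otherwise join the points by a definable path in that set. Split it into finitely many arcs of graphs with slope at most $1/10$. Split these at the points given by Lemma \ref{l:sel}(i) for $G_*$, and then at their midpoints. Each resulting arc has an endpoint $q$ such that $|x-q|$ is monotone along the arc, and the unit tangent at $x$ extends to a field with $\Lip v+\|v\|_{G_*}\le C/|x-q|$. The tangent is orthogonal to $E$. So each $x\ne q$ on the arc has a $(j+1)$-frame of size $c|x-q|$.

It suffices to traverse one such arc in either direction. Orthonormalize the given frame at $q$ and apply Lemma \ref{l:sweep}. For small $c$ the arc lies in $V_{1/1000}$. The part with $|x-q|\le Ah$ is handled by \eqref{short}. Parts on which $|x-q|$ varies by a bounded factor are handled by $(*_{j+1})$.

There remain boundedly many clean intervals. For each of them, Lemma \ref{l:sweep}(iii) steers the run to a point $\tilde z$ at a distance from $q$ comparable to $r'$. This point is joined in $\Sigma$ to the point $x'$ of the arc with $|x'-q|=r'$. By Lemma \ref{l:sweep}(i), they are also joined in $\Sigma\cap\{r'/2\le|x-q|\le2r'\}$, and by definability the path can be taken of length $O(r')$. Lemma \ref{l:sweep}(ii) and $(*_{j+1})$ give $\tilde z\to x'$.

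\medskip
Next, take linear combinations of the frame with Lipschitz coefficients, so that $P_Ev_i$ is identically $v_i(y)$ on $B(y,c\rho)$. For $e=\sum_ib_iv_i(y)$, let $\Phi(x,e)$ be the time-one flow of $\sum_ib_iv_i$. If $|x-y|$ and $|e|$ are small compared with $\rho$, then $\Phi$ is continuous and
\begin{equation}\label{flow}
P_E\Phi(x,e)=P_Ex+e,\qquad|\Phi(x,e)-x|\le2|e|,\qquad x\in\Lambda_K\ \Rightarrow\ \Phi(x,e)\in\Lambda_{2K+1}.
\end{equation}
The last property holds because $\log(h+|f-s|)$ changes by at most $C|e|/\rho$ along the flow. Call the points $\Phi(y,e)$ \emph{leaf points}.

\medskip\noindent
\emph{(b) Contraction. For each $K$ there is $\eta$ with the following property. If $r\le\eta\rho$ and $x$ is joined to $y$ in $\Lambda_K\cap B(y,r)$, then a run starting in $B(x,h)$ can be steered to within $h$ of a leaf point $y'$ with $|y'-y|\le r/10$.}

By \eqref{short} we may assume that $r/h$ is large. Let $W$ be the part of $\Omega\cap\Lambda_{K'}\cap B(y,c\rho)$ where $r/100\le|Y|\le3r$. Let $\phi$ be $|Y|^2/r^2$, smoothly and monotonically truncated for $|Y|\ge3r$, and cut off outside $B(y,2c\rho)$. If $\eta K'$ is small, Lemma \ref{l:barrier} applies with a fixed $B$ and $M=\log(1/\alpha)$. Its event has probability at least $\alpha^{N_0}$, with $N_0$ independent of $K'$, and on it $\gamma_\tau\le Cr^2/h$.

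Intersect this event with that of Lemma \ref{l:climb}, taking for $H$ a large constant multiple of $h$. Unless the run leaves $\Omega$, its path up to $\tau$ then stays in $\Lambda_{K'}\cap B(y,C'r)$, for suitable constants $K',C'$. Choose $\eta$ after these constants. The run must exit $W$ at a point $z$ with $|Y(z)|<r/100$. If the initial point already has this property, take it as $z$. By \eqref{coord}, $|P_E(z-y)|\le r/50$.

Let $\sigma(t)$ be a path from $z$ to $y$ in $\Lambda_{K'}\cap B(y,C'r)$. By \eqref{flow}, the path $\Phi(\sigma(t),P_E(z-\sigma(t)))$ lies in $\Lambda_{2K'+1}\cap(z+E^\perp)$. It joins $z$ to $y'=\Phi(y,P_E(z-y))$. By (a), $z\to y'$.

\medskip\noindent
\emph{(c) Conclusion.}
Use (b) once to reach a leaf point $y'$, and put $r=|y'-y|$. By \eqref{flow}, any leaf point is joined to $y$ in $\Lambda_{2K+1}\cap B(y,2r)$, with the original $K$. So the constants do not grow in the following iteration. We use Lemma \ref{l:sweep} with the empty frame at $y$ and with $2K+1$ in place of $K$.

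If $r\le Ah$, finish by \eqref{short}. If $r$ lies in no clean interval, apply (b); this divides $r$ by at least five. Otherwise let $[r_1,r]$ be the longest clean interval ending at $r$, and steer inwards to a point $z$ with $|z-y|\le2r_1$. This point is joined to $y$ in $\Lambda_{K'}\cap B(y,2r)$. By Lemma \ref{l:sweep}(i), that set retracts onto $\Lambda_{K'}\cap B(y,2r_1)$. So (b), with the constant $K'$, leads to a leaf point at distance at most $r_1/5$ from $y$.

Each maximal clean interval is used at most once, and the remaining radii have bounded logarithmic length. The iteration therefore ends after a bounded number of steerings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:time}]
We regard leaving $Q$ as a success throughout.

\emph{Descent from regular levels.}
Apply Lemma \ref{l:sel}(iii) with $W=Q^+$, $\tau=K_1h$ and $\lambda=c/\tau$. The exceptional levels form boundedly many intervals of total length less than $K_0h$, for a constant $K_0=CK_1$. Suppose $f(\theta_0)$ is not exceptional. For small $c$, Lemma \ref{l:grad}(ii) gives a function $u$ with $\Lip\nabla u\le C\lambda$, $|\nabla u|\le C\lambda$ on $Q^+$, and
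\[
\nabla u\cdot p\ge1/2\qquad\text{on }Q\cap\{|f-f(\theta_0)|\le\tau\}.
\]
On this set $u(\theta_n)$ has conditional drift at most $-\alpha/10$. By optional stopping, the expected exit time from the set is at most $C\lambda/\alpha\le\alpha^{-2}$. Choose $K_1$ large in Lemma \ref{l:climb}(i). Then, with probability at least $1-\alpha$, the value of $f$ drops by $K_1h$ within $\alpha^{-4}$ steps.

\emph{Descent away from $S$.}
Suppose $\theta_0\in Q\setminus Q_0$. By compactness, convexity and the closed graph property, there is a unit vector $e$ with $e\cdot p\ge c_1$ for $x\in B(\theta_0,c_1)$ and $p\in\D(x)$, where $c_1>0$ is uniform. Let $n$ be the first index with $\gamma_n\ge c_1/(4L)$. With probability tending to one, $|\theta_n-\theta_0|\ge c_1^2/(8L)$. Lemma \ref{l:climb}(ii), with a small constant $H$, shows that $f$ has dropped by a positive constant with probability at least $1/2$.

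\emph{Descent from other points.}
Put $K=K_0+L+1$. Call $x\in Q$ \emph{trapped} if its connected component in $\{f\le f(x)\}$ lies in $Q^+\cap\{f>f(x)-Kh\}$. Suppose $\theta_0$ is not trapped, and let $s=f(\theta_0)$. A definable path in $\Lambda_K\cap Q^+$ joins $\theta_0$ to a point $y$ with $f(y)=s-Kh$ or $y\in\partial Q^+$. Its length is bounded, and $B(y,h)$ is disjoint from $\Omega$. By $(*_0)$, the run leaves $\Omega$ within $\alpha^{-N}$ steps with probability at least $\alpha^N$. If it does so through $Q\setminus Q_0$, we use Lemma \ref{l:climb}(i) and the preceding paragraph. In all cases, with a larger $N$, the run reaches $\{f\le s-K_0h\}$ or leaves $Q$.

Concatenate these descents until a trapped point is met. The values of $f$ at their starting points decrease. So each exceptional interval is used at most once, and there are at most $C/h\le1/\alpha$ descents from regular levels. Thus, for some $N$, every run leaves $Q$ or meets a trapped point within $\alpha^{-N}$ steps with probability at least $\alpha^N$. Repeating the attempt bounds the expected time by $\alpha^{-2N}$.

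It remains to locate the trapped points. The component $\mathcal C$ of such a point $x$ is compact. Take a minimizer of $f$ on $\mathcal C$, and let $Z\subset\mathcal C$ be the component of the level set through it. The set $\{f\le f(x)\}$ is locally connected, so every point of $Z$ is a local minimum. Hence $Z$ is a minimal component in $Q^+$, and $f<f(Z)+Kh$ on $\mathcal C$. By definability there are finitely many such components. Choose disjoint isolating neighborhoods for them. For small $h$ the connected set $\mathcal C$ cannot meet $\partial U_Z$, so $x$ belongs to \eqref{target}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:conv} and \ref{t:rate} and Corollary \ref{c:main}]
Let $a_Q=1/(2N)$, with $N$ from Theorem \ref{t:time}. For large $m=2^k$ put $\alpha=\alpha_m$. On $[m,4m]$ the algorithm agrees with a run until it leaves $Q$. By Theorem \ref{t:time} and repeated use of Markov's inequality, the probability that it neither leaves $Q$ nor visits a set \eqref{target} during $[m,2m]$ is at most $2^{-\lfloor\sqrt m/3\rfloor}$. Lemma \ref{l:climb}, with $T=3m$ and $H=C\alpha\log m$, fails with probability at most $1/m$.

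These probabilities are summable over $k$. So the following holds for all large $k$, w.p.1 on the event that $\theta_n$ eventually stays in $Q$. The iterates visit a set \eqref{target} by time $2m$, and from then until time $4m$ their path satisfies
\[
f\le f(Z)+C\alpha_m\log m .
\]
Since $\alpha_m\log m\to0$, the path cannot cross $\partial U_Z$. Consecutive intervals $[2m,4m]$ share an endpoint, so $Z$ does not depend on $k$. This proves both theorems.

Corollary \ref{c:main}(i) follows by exhausting $\R^d$ with balls. For (ii), take $Q\supset\{f\le f(\theta_0)+1\}$, shift the index by $n_0$, and use $m=2^kn_0$. The total probability of the failures above tends to zero. If none occurs, Lemma \ref{l:climb}(i) keeps the first block in $Q$, and that block enters some $U_Z$ with $f(Z)\le f(\theta_0)+o(1)$. By induction, all later blocks stay in $U_Z\cap\{f\le f(Z)+o(1)\}\subset Q$.
\end{proof}

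\section{Proof of Theorem \ref{t:trap}}\label{s:trapproof}

Put $r=|\theta|$, $s=x^2/r^2$ and $u=r^Me^{-Ms}$. The function $u$ is $C^3$ and homogeneous of degree $M$. We have $f=r^4s-r^6+r^8$ and $|\nabla s|^2=4s(1-s)/r^2$, so
\[
\nabla f\cdot\nabla u=Mu\,(4r^2s^2-6r^4+8r^6).
\]
On the axis $x=0$ we have $u_{xx}=-Mr^{M-2}$ and $u_{yy}=M(M-1)r^{M-2}$. By homogeneity and evenness, $Mu_{xx}+u_{yy}\le r^{M-2}(Cs-M)$.

Write $\alpha=\alpha_n$ and suppose $r=|\theta_n|\le\alpha^{1/5}$, so that $r^6=o(\alpha)$. Taylor's formula gives
\[
E(u(\theta_{n+1})|\F_n)-u(\theta_n)\le\alpha r^{M-2}\big(-cr^4s^2+\alpha(Cs-M/2+o(1))\big)+C\alpha^3(r+\alpha)^{M-3}.
\]
If $r^4\ge C_1\alpha$ with $C_1$ large, the right side is at most $-c\alpha^2r^{M-2}\le-c\alpha^{8/5}u(\theta_n)$. Otherwise both the right side and $u(\theta_n)$ are at most $C\alpha^{M/4}$. In either case
\[
E(u(\theta_{n+1})|\F_n)\le(1-c\alpha_n^{8/5})\,u(\theta_n)+C\alpha_n^{M/4}.
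\]
Let $X_n=\alpha_n^{-M/5}u(\theta_n)$. Since $n\alpha_n^{8/5}\to\infty$, for large $n$ we get
\[
E(X_{n+1}|\F_n)\le X_n+C\alpha_n^{M/20}\qquad\text{on }\{|\theta_n|\le\alpha_n^{1/5}\}.
\]
The last term is summable, and $|\theta_n|>\alpha_n^{1/5}$ implies $X_n>e^{-M}$. Let $m$ be large. By the maximal inequality for nonnegative supermartingales, on $\{X_m\le e^{-M}/4\}$ the conditional probability that $|\theta_n|\le\alpha_n^{1/5}$ for all $n\ge m$ is at least $1/2$. This event has positive probability, because the law of $\theta_m$ has full support. \qed

\begin{thebibliography}{99}\small
\bibitem{aimm} W. Azizian, F. Iutzeler, J. Malick and P. Mertikopoulos, What is the long-run distribution of stochastic gradient descent? A large deviations analysis, \emph{ICML}, 2024.
\bibitem{bhs} P. Bianchi, W. Hachem and S. Schechtman, Stochastic subgradient descent escapes active strict saddles on weakly convex functions, \emph{Math. Oper. Res.} 49 (2024).
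\bibitem{bp} J. Bolte and E. Pauwels, Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning, \emph{Math. Program.} 188 (2021).
\bibitem{bd} O. Brandi\`ere and M. Duflo, Les algorithmes stochastiques contournent-ils les pi\`eges?, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996).
\bibitem{cs} E. Chzhen and S. Schechtman, On convergence rates of subgradient descent on semialgebraic functions, arXiv:2604.17060.
\bibitem{ddj} D. Davis, D. Drusvyatskiy and L. Jiang, Active manifolds, stratifications, and convergence to local minima in nonsmooth optimization, \emph{Found. Comput. Math.} (2026).
\bibitem{ddkl} D. Davis, D. Drusvyatskiy, S. Kakade and J. D. Lee, Stochastic subgradient method converges on tame functions, \emph{Found. Comput. Math.} 20 (2020).
\bibitem{dk} S. Dereich and S. Kassing, Convergence of stochastic gradient descent schemes for \L ojasiewicz-landscapes, arXiv:2102.09385.
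\bibitem{vd} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{vdm} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996).
\bibitem{vds} L. van den Dries and P. Speissegger, O-minimal preparation theorems, in \emph{Model Theory and Applications}, Quad. Mat. 11, 2002.
\bibitem{fs} C. Fefferman and P. Shvartsman, Sharp finiteness principles for Lipschitz selections, \emph{Geom. Funct. Anal.} 28 (2018).
\bibitem{gm} S. B. Gelfand and S. K. Mitter, Recursive stochastic algorithms for global optimization in $\R^d$, \emph{SIAM J. Control Optim.} 29 (1991).
\bibitem{hks} R. Holley, S. Kusuoka and D. Stroock, Asymptotics of the spectral gap with applications to the theory of simulated annealing, \emph{J. Funct. Anal.} 83 (1989).
\bibitem{jin} C. Jin, P. Netrapalli, R. Ge, S. M. Kakade and M. I. Jordan, On nonconvex optimization for machine learning: gradients, stochasticity, and saddle points, arXiv:1902.04811.
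\bibitem{jt} J.-L. Journ\'e and J.-M. Tr\'epreau, Hypoellipticit\'e sans sous-ellipticit\'e: le cas des syst\`emes de $n$ champs de vecteurs complexes en $(n+1)$ variables, \emph{S\'eminaire \'EDP, \'Ecole Polytechnique}, 2005--2006.
\bibitem{kar} K. Karatapanis, One-dimensional system arising in stochastic gradient descent, arXiv:1802.06760.
\bibitem{kp} K. Kurdyka and A. Parusi\'nski, Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture, \emph{Adv. Stud. Pure Math.} 43 (2006).
\bibitem{ls} L. Lai and M. Song, On the diameter of subgradient sequences in o-minimal structures, arXiv:2511.06868.
\bibitem{li} J. Li, Nonminimizing attraction of stochastic subgradient methods on semialgebraic functions, arXiv:2610.11298.
\bibitem{lihu} S. Li and J. Hu, Stochastic subgradient descent at sharply repulsive points: a bounded noise counterexample and Gaussian noise avoidance, arXiv:2610.07777.
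\bibitem{mhkc} P. Mertikopoulos, N. Hallak, A. Kavis and V. Cevher, On the almost sure convergence of stochastic gradient descent in non-convex problems, arXiv:2006.11144.
\bibitem{par} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994).
\bibitem{pem90} R. Pemantle, Nonconvergence to unstable points in urn models and stochastic approximations, \emph{Ann. Probab.} 18 (1990).
\bibitem{pem91} R. Pemantle, When are touchpoints limits for generalized P\'olya urns?, \emph{Proc. Amer. Math. Soc.} 113 (1991).
\bibitem{tadic} V. B. Tadi\'c, Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema, arXiv, 2009; \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{zlc} Y. Zhang, P. Liang and M. Charikar, A hitting time analysis of stochastic gradient Langevin dynamics, \emph{COLT}, 2017.
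\end{thebibliography}

\end{document}
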